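\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dE}{d_{\mathsf{E}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Tight Bounds for Mean-Based Trace Reconstruction\\ at Small Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

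\begin{document}
\maketitle

\begin{abstract}
In {\em trace reconstruction} one observes random subsequences, called traces, of a string $\x\in\{0,1\}^n$ and tries to identify $\x$. A mean-based algorithm sees only an estimate of the average value of each position of a trace. Grigorescu, Sudan and Zhu found strings at edit distance $4$ that such algorithms need $\exp(\Omega(\log^2 n))$ traces to tell apart. The best upper bound at this distance was $\exp(O(n^{1/3}))$, as for arbitrary strings.

We show that the answer at edit distance $4$ is $\exp(\Theta(\log^3 n/\log\log n))$. More generally, at every fixed edit distance $d\ge4$ it is $\exp(\Theta((\log n)^{r+2}/(\log\log n)^{\iota}))$. Here $r$ is the largest number of distinct prime factors of a positive integer $s\le d/2$, and $\iota$ is $1$ if a single $s$ attains this maximum and $0$ otherwise. The bounds hold for growing $d$ as well, up to a factor $d^{O(1)}$ in the exponent. We also construct, in deterministic polynomial time, strings at edit distance $4$ that require $\exp(\log^{5/2-o(1)}n)$ traces.

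The proofs determine how many zeros at $1$ the difference of the generating polynomials of two nearby strings can have. They use resultants of cyclotomic polynomials, extremal inequalities for polynomials, and lattice duality.
\end{abstract}

\section{Introduction}

A {\em trace} of a string $\x\in\{0,1\}^n$ is what remains after each bit is deleted independently with probability $p$. The trace-reconstruction problem \cite{BKKM04} asks how many independent traces determine $\x$. Up to a factor $O(n)$, this is the number needed to decide which of two known strings $\x$ and $\y$ produced the traces, for the worst pair.

The simplest distinguishers are {\em mean-based}: they use only an estimate of the mean trace $\bE(\x)\in[0,1]^n$, the expectation of a trace padded with zeros. For the worst pair they need $\exp(\Theta(n^{1/3}))$ traces \cite{DOS19,NP17}. Grigorescu, Sudan and Zhu \cite{GSZ} asked what happens when $\x$ and $\y$ are close in edit distance. They proved that polynomially many traces suffice at distance $2$. Their main theorem gives explicit strings at distance $4$ that need $\exp(\Omega(\log^2n))$ traces. To our knowledge, the gap between this lower bound and the general upper bound $\exp(O(n^{1/3}))$ has not been narrowed at any fixed distance $d\ge4$.

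In this paper we close the gap for every fixed $d$. Neither of the known bounds is the truth. The complexity is quasi-polynomial, and its exponent depends on the prime factorizations of the integers up to $d/2$.

\subsection{Our results}

Fix $p\in(0,1)$ and put $q=1-p$. The edit distance $\dE$ counts insertions and deletions, so it is even for strings of equal length. Throughout, $d$ is even. Define
\[
T(n,d)=\max\left\{\norm{\bE(\x)-\bE(\y)}_1^{-1} \colon \x\ne\y\in\{0,1\}^n,\ \dE(\x,\y)\le d\right\}.
\]
As in \cite{DOS19,GSZ}, this is our measure of mean-based sample complexity. In the formal model of \cite{DOS19}, an algorithm of cost $t$ receives the mean trace up to $\ell_1$-error $1/t$. Cost $\Theta(T(n,d))$ is then necessary and sufficient to distinguish all such pairs, and $\mathrm{poly}(n,T(n,d))$ traces supply the estimate. All lower bounds below refer to this model.

Our first result gives the optimal form of the main theorem of \cite{GSZ}.

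\begin{theorem}\label{thm:four}
There are strings $\x,\y\in\{0,1\}^n$ within edit distance $4$ that mean-based algorithms need $\exp(\Omega(\log^3n/\log\log n))$ traces to distinguish. Conversely, $\exp(O(\log^3n/\log\log n))$ traces suffice for every pair of distinct strings within edit distance $4$.
\end{theorem}

This is the first case of a general formula. Let $\omega(s)$ be the number of distinct prime factors of $s$, and let
\[
r=r(d)=\max_{1\le s\le d/2}\omega(s),\qquad
\iota=\iota(d)=\begin{cases}1&\text{if exactly one $s$ attains this maximum,}\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that for all $n\ge n_0(p)$ and all $d\ge4$,
\[
d^{-C}\,\frac{(\log n)^{r+2}}{(\log\log n)^{\iota}}\ \le\ \log T(n,d)\ \le\ d^{C}\,\frac{(\log n)^{r+2}}{(\log\log n)^{\iota}}.
\]
\end{theorem}

For fixed $d$ the two sides agree up to a constant factor. The first orders of growth are as follows.
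\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|cccccc}
$d$ & $4$ & $6$--$10$ & $12$--$18$ & $20$--$58$ & $60$--$82$ & $84$--$418$\\ \hline
$\log T(n,d)$ & $\frac{\log^3n}{\log\log n}$ & $\log^3n$ & $\frac{\log^4n}{\log\log n}$ & $\log^4n$ & $\frac{\log^5n}{\log\log n}$ & $\log^5n$
\end{tabular}
\end{center}
For growing $d$ we learn how far apart exponentially hard strings have to be.

\begin{corollary}\label{cor:range}
Uniformly for $n\ge n_0(p)$ and $4\le d\le n$,
\[
\log\log T(n,d)=\Theta\left(\frac{\log d}{\log\log d}\,\log\log n\right).
\]
In particular, $T(n,d)=\exp(n^{\Omega(1)})$ if and only if $d=n^{\Omega(1)}$.
\end{corollary}

The strings of \cite{GSZ} are explicit. We do not know how to construct the strings of Theorem~\ref{thm:four} in polynomial time, but we can improve the lower bound under this requirement too.

\begin{theorem}\label{thm:explicit}
A deterministic algorithm running in time $\mathrm{poly}(n)$ outputs distinct $\x,\y\in\{0,1\}^n$ within edit distance $4$ that mean-based algorithms need $\exp(\Omega(\log^{5/2}n/(\log\log n)^2))$ traces to distinguish.
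\end{theorem}

Theorem~\ref{thm:all} rests on an algebraic statement. Write $Q_\x(w)=\sum_{j=0}^{n-1}x_jw^j$. Let $K(n,d)$ be the largest multiplicity of the root $1$ of $Q_\x-Q_\y$ over distinct $\x,\y\in\{0,1\}^n$ with $\dE(\x,\y)\le d$.

\begin{theorem}\label{thm:mult}
There is an absolute constant $C$ such that for all $n\ge C$ and all $d\ge4$,
\[
d^{-C}\,\frac{(\log n)^{r+1}}{(\log\log n)^{\iota}}\ \le\ K(n,d)\ \le\ d^{C}\,\frac{(\log n)^{r+1}}{(\log\log n)^{\iota}}.
\]
\end{theorem}

The quantity $K(n,d)$ has two other meanings. First, $K(n,d)-1$ is the largest degree of a Prouhet--Tarry--Escott (PTE) system solved by the supports of two distinct strings within edit distance $d$. Second, the checksums $\sum_jj^ux_j$ for $0\le u\le\kappa$ allow every string to be recovered from $d/2$ deletions exactly when $\kappa\ge K(n,d)$. Thus $\Theta(\log^2n/\log\log n)$ such checksums are necessary and sufficient for two deletions.

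\subsection{Our techniques}

\paragraph{Forced zeros at roots of unity}
Suppose $f=Q_\x-Q_\y$ has $k$ zeros at $1$. Since its coefficients are small integers, $f$ also has about $k/\log n$ zeros at each root of unity of small prime-power order. This effect is classical \cite{Boyd97,BM00}. Iterating it gives about $k/(\log n)^{\omega(s)}$ zeros at the primitive $s$-th roots of unity, which is how $\omega$ enters the answer.

\paragraph{Test polynomials}
An alignment of $\x$ and $\y$ splits the positions into $O(d)$ intervals. On each of them, apart from single unmatched positions, $\y$ is a shift of $\x$ by some $s\le d/2$. There the partial sums of $f$ along a residue class modulo $s$ do not change sign. The forced zeros make these partial sums orthogonal to all polynomials of low degree. We bound $k$ by finding a polynomial that is concentrated on one interval. This is a local version of the argument by Descartes' rule of signs in \cite{GSZ}, which treats shifts by at most $1$. Peaked test polynomials are used to bound multiplicities in \cite{BEK99}.

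\paragraph{Two periodic backgrounds}
The strings of \cite{GSZ} have the form $\mathbf a10\mathbf e$ and $\mathbf a\mathbf e01$, with $\mathbf e$ of odd length. No choice of $\mathbf e$ improves their bound. Indeed, in that case $f/(1-w^2)$ takes at $-1$ a nonzero value of modulus at most $n$ which is divisible by $2^{k-1}$. Our strings use two different shifts. At distance $4$ they are
\[
\x=\mathbf b\,0\,\mathbf c\,01,\qquad \y=0\,\mathbf b\,01\,\mathbf c,
\]
where $\mathbf b$ is a perturbation of $000\ldots$ and $\mathbf c$ is a perturbation of $0101\ldots$. A perturbation can only raise a $0$ or lower a $1$, so we must solve the PTE equations with prescribed signs. We solve them first over the reals, then over the integers, and finally over $\{-1,0,1\}$.

\paragraph{Rounding by lattice duality}
The main step is the passage from real to integer solutions. We show that every short vector in the dual of the lattice of integer solutions is a combination of sequences $j^u\alpha^j$, where $\alpha$ is a root of unity and $u$ is at most about the number of forced zeros at $\alpha$. In this sense the forced zeros are the only obstruction. A transference theorem of H\aa stad \cite{Has88} then provides the rounding.

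\subsection{Related work}

Mean-based algorithms were introduced in \cite{HMPW08}, and their worst-case complexity was determined in \cite{DOS19,NP17}. The closest work to ours is \cite{GSZ}, from which we take the link between mean traces, the root $1$ and the PTE problem. Sima and Bruck \cite{SB21} sharpened that link, and proved that $n^{O(d)}$ traces suffice at edit distance $d$ if multi-bit statistics are allowed.

For unrestricted algorithms and arbitrary strings, Burudgunte, Valiant and Wang \cite{BVW26} recently obtained a quasi-polynomial upper bound. Two later preprints \cite{OAI26a,OAI26b} state a lower bound of $n^{\Omega(\log\log n)}$ and a sharper quasi-polynomial upper bound. These upper bounds are not mean-based and do not bound $T(n,d)$.

Power-sum checksums are a natural extension of Varshamov--Tenengolts codes. Sima, Raviv and Bruck \cite{SRB20} note that they can fail for two deletions, and apply them to indicator vectors instead. Theorem~\ref{thm:mult} says how many are needed on the string itself.

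\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects notation and known tools. Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:mult}. Section~\ref{sec:assembly} turns suitable integer polynomials into strings, and Section~\ref{sec:lower} uses this to prove the lower bound in Theorem~\ref{thm:mult}. Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}. Appendix~\ref{app} deduces Theorems~\ref{thm:four} and~\ref{thm:all} and Corollary~\ref{cor:range}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. The letter $\ell$ denotes a prime, $\varphi$ is Euler's function, and $\ii=\sqrt{-1}$. We often use that $2^r\le d$ and $r!\le d$. In particular, $C^{r}=d^{O(1)}$ for every constant $C$.

For a polynomial $f$, we write $f[j]$ for its coefficient of $w^j$, and set $\norm{f}_1=\sum_j|f[j]|$ and $\hgt f=\max_j|f[j]|$. We write $f\equiv_kg$ if $(1-w)^k$ divides $f-g$. Equivalently,
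\[
\sum_jf[j]P(j)=\sum_jg[j]P(j)\quad\text{for every polynomial $P$ of degree less than $k$.}
\]
This relation is preserved by multiplication, by substituting $w^a$ for $w$, and by taking imaginary parts of coefficients. A finite set $A$ of nonnegative integers is identified with $A(w)=\sum_{a\in A}w^a$.

The next two statements translate between multiplicities and mean traces. The second is a variant of \cite[Theorem 4]{GSZ} and is proved in Appendix~\ref{app}.

\begin{proposition}[{\cite[Theorem 7]{GSZ}}, building on \cite{SB21}]\label{prop:gsz}
If $\x\ne\y\in\{0,1\}^n$ and $1$ is a root of $Q_\x-Q_\y$ of multiplicity exactly $k$, then $\norm{\bE(\x)-\bE(\y)}_1\ge(q/e)(q/n)^k$.
\end{proposition}

\begin{lemma}\label{lem:pad}
Let $n\ge n_0(p)$ and $m\le n^{1/4}$. If $\x\ne\y\in\{0,1\}^m$ and $Q_\x\equiv_kQ_\y$, then
\[
\norm{\bE(0^{n-m}\x)-\bE(0^{n-m}\y)}_1\le n^{3/4-k/12}.
\]
\end{lemma}

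We use three classical inequalities (see \cite{BE95}). Let $P$ be a polynomial of degree at most $\mu$ with $|P|\le1$ on a real interval of length $\lambda$.
\begin{itemize}
\item (Markov) $|P'|\le2\mu^2/\lambda$ on the interval.
\item (Chebyshev) The coefficient of degree $\mu$ has modulus at most $(4/\lambda)^\mu$.
\item (Chebyshev) At real points within distance $y$ of the interval, $|P|\le\mathcal T_\mu(1+2y/\lambda)$.
\end{itemize}
Here $\mathcal T_\mu$ is the Chebyshev polynomial. For $y\ge0$ it satisfies $\mathcal T_\mu(1+y)\le\min\{(2+2y)^\mu,e^{\mu\sqrt{2y}}\}$.

Let $\Phi_a$ be the $a$-th cyclotomic polynomial. For $b<a$ we have \cite{Apo70}
\begin{equation}\label{eq:res}
|\Res(\Phi_a,\Phi_b)|=\begin{cases}\ell^{\varphi(b)}&\text{if $a/b$ is a power of a prime $\ell$,}\\1&\text{otherwise.}\end{cases}
\end{equation}

The dual of a lattice $\mathcal L\subset\R^m$ consists of the vectors in its span that have integer inner product with every element of $\mathcal L$. Distances are Euclidean.

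\begin{theorem}[\cite{Has88}]\label{thm:hastad}
For every $\xi$ in the span of a nonzero lattice $\mathcal L\subset\R^m$ there is a nonzero dual vector $v$ with
$\dist(\langle v,\xi\rangle,\Z)\ge\norm{v}_2\dist(\xi,\mathcal L)/(6m^2+1)$.
\end{theorem}

Finally, we need the standard counting argument for the PTE problem \cite{Wri35}, in a form with many disjoint sets.

\begin{lemma}\label{lem:pigeon}
Let $k\ge1$, $h\ge2$ and $N=(2k^2)^6h^2$. There are pairwise disjoint nonempty sets $A_1,\dots,A_h\subseteq\{0,\dots,N-1\}$ with $A_1\equiv_k\dots\equiv_kA_h$, and they can be found in time $N^{O(k^2)}$. In particular, there is $F\equiv_k0$ with coefficients in $\{-1,0,1\}$, $F(0)=1$ and $\deg F<256k^{12}$.
\end{lemma}
\begin{proof}
Put $a=2k^2$. The $a$-element subsets have at most $(aN^k)^k=a^kN^{a/2}$ different vectors of power sums of orders below $k$. So some class of congruent subsets has at least
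\[
(N/a)^aa^{-k}N^{-a/2}=a^{2a-k}h^a>a!\,(h-1)^a
\]
members. By the sunflower lemma \cite{ER60}, it contains $h$ sets whose pairwise intersections all coincide. Remove this common part from each. The usual proof of the sunflower lemma is a greedy algorithm, polynomial in the size of the family, which gives the time bound. For the last claim take $h=2$ and divide $A_1-A_2$ by its lowest term.
\end{proof}

\section{Low multiplicity of root 1 from small edit distance}\label{sec:upper}

This section proves the upper bound in Theorem~\ref{thm:mult}. Fix $n\ge16$ and distinct $\x,\y\in\{0,1\}^n$ with $\dE(\x,\y)\le d$. Let $f=Q_\x-Q_\y$, let $k$ be the multiplicity of its root $1$, and put $L=\log_2n$. Let $\tau_s$ be the largest integer such that $(1-w^s)^{\tau_s}$ divides $f$. We begin by iterating the norm argument of \cite{Boyd97,BM00}.

\begin{lemma}\label{lem:forced}
For every $s\ge1$ we have $\tau_s+1\ge(k+1)/(sL^{\omega(s)})$.
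\end{lemma}
\begin{proof}
Let $\mu_a$ be the multiplicity of $\Phi_a$ in $f$. Suppose $a=b\ell^u$ with $u\ge1$ and $\ell\nmid b$, and write $f=\Phi_b^{\mu_b}g$ with $g\in\Z[w]$. At a primitive $a$-th root of unity $\alpha$,
\[
\frac{f^{(\mu_a)}(\alpha)}{\mu_a!}=\Phi_b(\alpha)^{\mu_b}\cdot\frac{g^{(\mu_a)}(\alpha)}{\mu_a!}.
\]
The left side has modulus at most $n^{\mu_a+1}$. The product of the last factor over all such $\alpha$ is a nonzero integer. So \eqref{eq:res} gives $\ell^{\varphi(b)\mu_b}\le n^{(\mu_a+1)\varphi(a)}$. Hence $\mu_b\le\varphi(\ell^u)L(\mu_a+1)$, and therefore $\mu_b+1\le\ell^uL(\mu_a+1)$. Removing the primes of $a$ one at a time, we get $k+1\le aL^{\omega(a)}(\mu_a+1)$. Finally, $\tau_s=\min_{a\mid s}\mu_a$.
\end{proof}

For $s\ge1$ and $a\in\Z$, define an integer-valued step function of $u\in\R$ by
\[
S_{s,a}(u)=\sum_{j\le u,\ j\equiv a\ (\mathrm{mod}\ s)}f[j].
\]
We call a function {\em one-signed} on a set if it does not take both a positive and a negative value there.

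\begin{lemma}\label{lem:cells}
There is a set $Z$ of at most $2d$ half-integers, with smallest element $-1/2$ and largest element $n-1/2$, with the following property. Each open interval $I$ between consecutive points of $Z$ has a \emph{shift} $s\in\{1,\dots,d/2\}$ such that $S_{s,a}$ is one-signed on $I$ for every $a$.
\end{lemma}
\begin{proof}
Fix a longest common subsequence. It leaves at most $d/2$ positions of each string unmatched. The matched positions of $\y$ form at most $d+1$ runs of consecutive integers, on each of which $y_j=x_{j+\delta}$ for a constant $\delta$ with $|\delta|\le d/2$. Let $Z$ consist of the boundaries of these runs and of the unmatched positions of $\y$. Then $|Z|\le3d/2+2\le2d$.

On a run with $\delta\ne0$ take $s=|\delta|$. The sum of $f[j]=x_j-x_{j+\delta}$ over any progression of difference $s$ inside the run telescopes to a difference of two bits. So any two values of $S_{s,a}$ on $I$ differ by at most $1$. The same holds with $s=1$ for a run with $\delta=0$ and for a single position. An integer-valued function with this property is one-signed.
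\end{proof}

We call these intervals {\em cells}. The next lemma says that a polynomial of low degree cannot be concentrated where $S_{s,a}$ has few sign changes.

\begin{lemma}\label{lem:test}
Let $f[j_0]\ne0$ and $S=S_{s,j_0}$. Let $W\subset\R$ be a nonempty compact set whose complement is a union of at most $\kappa$ intervals, on each of which $S$ is one-signed. If $P$ is a real polynomial with $2\deg P+\kappa+1\le\tau_s$, then
\[
|P(j_0)|\le n^{3\kappa}\max_W|P|.
\]
\end{lemma}
\begin{proof}
The part of $f$ supported on one residue class modulo $s$ is again divisible by $(1-w^s)^{\tau_s}$. Hence $S$ vanishes outside $[0,n-1]$, and integration by parts gives $\int SR=0$ for every polynomial $R$ of degree at most $\tau_s-2$.

Outside $W$ the function $S$ changes sign at most $\kappa-1$ times, and $S$ is constant on each $[j,j+1)$. So there is a polynomial $\Lambda$ of degree at most $\kappa-1$, with leading coefficient $\pm1$ and all roots in $\{0,\dots,n-1\}$, such that $\Lambda S\ge0$ outside $W$. From $\int\Lambda SP^2=0$ and $|S|\le n$ we obtain
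\[
\int_\R|\Lambda S|P^2\le2\int_W|\Lambda S|P^2\le2n^{\kappa+1}\max_WP^2.
\]

Since $S$ jumps at $j_0$, we have $|S|\ge1$ inside one of the two unit intervals with endpoint $j_0$. Apply Markov's inequality on that interval, near a point where $|P|$ is largest. As $\deg P\le n$, we find a subinterval of length $1/(4n^2)$ on which $|P|\ge|P(j_0)|/2$. On the middle half of this subinterval, $|\Lambda|\ge(16n^2)^{1-\kappa}$. Thus the integral is at least $\frac12(16n^2)^{-\kappa}P(j_0)^2$. The lemma follows because $4n^{\kappa+1}(16n^2)^\kappa\le n^{6\kappa}$.
\end{proof}

The cells may have very different lengths, and $f$ may vanish on most of a cell. The following normalization handles all configurations at once. Let $N=|Z|$ and
\[
U(u)=c\prod_{z\in Z}(u-z),\qquad\text{with $c>0$ chosen so that }\max_{j\colon f[j]\ne0}|U(j)|=1.
\]
All roots of $U$ are real and simple. So for $\eps>0$ the set $\{|U|>\eps\}$ is a union of at most $N+1$ intervals, none of which meets $Z$.

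\begin{lemma}\label{lem:peak}
Suppose $f[j_0]\ne0$ and $j_0$ lies in a cell $I$ with shift $s$. Put $\eps=|U(j_0)|$. Then $\tau_s+1\le C_1N^4\eps^{-2}L$ for an absolute constant $C_1\ge1$.
\end{lemma}
\begin{proof}
Let $W=\{|U|\le1\}\setminus I$. We construct a polynomial $P_0$ of degree at most $2N$ with
\begin{equation}\label{eq:peak}
P_0(j_0)=1,\qquad 0\le P_0\le1-\frac{\eps^2}{116N^2}\quad\text{on }W.
\end{equation}
For this construction we may reflect the real line, so assume that $\sum_{z\in Z}1/(j_0-z)\ge0$. Write $I=(z_0,z_1)$ and $\rho=j_0-z_0$, and define the polynomial $V(u)=\rho\,U(u)/(u-z_0)$. Note that $V(j_0)=U(j_0)$.

We first show that $|V|\le4$ on $W$. This is clear if $|u-z_0|\ge\rho/4$. Otherwise $0<j_0-u<5\rho/4$, so the numbers $y_z=(j_0-u)/(j_0-z)$ are at most $5/4$ and have a nonnegative sum. Since $|1-y|\le e^{-y}$ for $y\le5/4$,
\[
|V(u)|=\eps\prod_{z\ne z_0}|1-y_z|\le\exp\Big(-\sum_{z\ne z_0}y_z\Big)\le e^{y_{z_0}}\le e^{5/4}<4.
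\]

Next, our assumption gives $1/(z_1-j_0)\le\sum_{z<j_0}1/(j_0-z)\le(N-1)/\rho$. Hence $\rho/(u-z_0)\le1-1/N$ for $u\ge z_1$, and the same holds trivially for $u<z_0$. Therefore $|U-V|\ge|U|/N$ outside $I$. At every point, either $|U-U(j_0)|\ge\eps/2$ or $|U|\ge\eps/2$. So on $W$,
\[
\frac{\eps^2}{4N^2}\le(U-U(j_0))^2+(U-V)^2\le29.
\]
Thus $P_0=1-\frac1{29}\big((U-U(j_0))^2+(U-V)^2\big)$ satisfies \eqref{eq:peak}.

The complement of $W$ is the union of $I$ and at most $N+1$ intervals that avoid the support of $f$. So Lemma~\ref{lem:test} applies with $\kappa=N+2$. For $b=\lceil400N^2\kappa\eps^{-2}\log n\rceil$, the polynomial $P_0^b$ violates its conclusion. Hence $\tau_s<4Nb+\kappa+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mult}]
Put $t=(k+1)/(dL^r)$. By Lemma~\ref{lem:forced}, every $s\le d/2$ satisfies
\begin{equation}\label{eq:tau}
\tau_s+1\ge tL^{r-\omega(s)}.
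\end{equation}
Choose $j_*$ with $f[j_*]\ne0$ and $|U(j_*)|=1$. Lemma~\ref{lem:peak} at $j_*$ gives $t\le C_1N^4L$. This proves the bound when $\iota=0$.

Now let $\iota=1$, and let $s_*$ be the only $s\le d/2$ with $\omega(s)=r$. We may assume $t\ge\max\{C_1^2N^8,\sqrt L\}$, since otherwise we are done. Suppose $f[j]\ne0$ and $j$ lies in a cell whose shift is not $s_*$. By \eqref{eq:tau} and Lemma~\ref{lem:peak}, $tL\le C_1N^4U(j)^{-2}L$, and so $|U(j)|\le t^{-1/4}$.

Let $W=\{|U|\le t^{-1/4}\}$. Each of the at most $N+1$ intervals of its complement either lies in a cell with shift $s_*$ or avoids the support of $f$. In both cases $S_{s_*,j_*}$ is one-signed on it. Take $P=U^b$ with $b=\lfloor t/(4N)\rfloor$. Then $2\deg P+N+2\le t-1\le\tau_{s_*}$, so Lemma~\ref{lem:test} gives
\[
1\le n^{3(N+1)}\,t^{-b/4}.
\]
Thus $t\log t=O(N^2L)$. Since $t\ge\sqrt L$, we conclude that $t=O(N^2L/\log L)$, as required.
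\end{proof}

\section{From integer polynomials to nearby strings}\label{sec:assembly}

Both of our lower bounds go through the reduction in this section. It lets us work with polynomials whose coefficients are large integers.

Call a pair of positive integers $(s_1,s_2)$ {\em admissible} if $s_2\nmid s_1$, and either $s_1=1$ or $s_1\nmid s_2$. In this section $e$ and $e'$ are indices in $\{1,2\}$, and $\zeta_e=\exp(2\pi\ii/s_e)$.

\begin{definition}
Let $X\ge100$ be an integer. A {\em seed} of order $k$ and size $X$ for an admissible pair $(s_1,s_2)$ consists of nonempty blocks $I_1=\{0,\dots,m_1-1\}$ and $I_2=\{m_1,\dots,m-1\}$, a polynomial $F\in\Z[w]$ with $F(0)=1$, and polynomials $G_1,G_2\in\Z[\ii][w]$ of degree less than $m$, such that:
\begin{enumerate}
\item $F\equiv_kG_1\equiv_kG_2\equiv_k0$;
\item for each $e$ there is $H_e\ge1$ with $|G_e[j]-H_e\zeta_e^j|\le H_e/(2s_e)$ for all $j\in I_e$;
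\item $m$, $s_1$, $s_2$, $\deg F$, $\norm F_1$, $\hgt G_1$ and $\hgt G_2$ are at most $X$.
\end{enumerate}
\end{definition}

The polynomial $F$ serves to spread one large coefficient over many positions.

\begin{lemma}\label{lem:spread}
Let $F\in\Z[w]$ satisfy $F(0)=1$ and $F\equiv_k0$. Let $H\ge1$, $R\ge4H\deg F$ and $0\le b<R+H$ be integers. Then $Hw^b$ is congruent modulo $(1-w)^k$ to an integer polynomial of degree less than $R$ and height at most $\norm F_1$.
\end{lemma}
\begin{proof}
Take $\sum_{a=H}^{2H-1}w^b(1-F(w^{\pm a}))$, with the sign $+$ if $b<R/2$ and the sign $-$ otherwise. Its exponents $b\pm ai$, for $1\le i\le\deg F$, lie in $[0,R)$. For each $i$, a given exponent arises from at most one $a$.
\end{proof}

\begin{proposition}\label{prop:assembly}
Suppose we are given a seed of order $k$ and size $X$ for $(s_1,s_2)$, and $X^{26}$ pairwise disjoint nonempty sets $A_1\equiv_kA_2\equiv_k\cdots$ in $\{0,\dots,N-1\}$. Then in time $\mathrm{poly}(X,N)$ we can compute distinct strings $\x,\y$ of a common length at most $NX^{O(1)}$ with
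\[
\dE(\x,\y)\le2\max\{s_1,s_2\}\qquad\text{and}\qquad Q_\x\equiv_kQ_\y.
\]
\end{proposition}
\begin{proof}
Let $\theta_e=\exp(\pi\ii/(2s_e))$ and $\chi_e(j)=\im(\theta_e\zeta_e^j)=\sin(\pi(4j+1)/(2s_e))$. Then $|\chi_e(j)|\ge1/s_e$. In each period, $\chi_e$ is positive at the first $\lceil s_e/2\rceil$ positions and negative at the others. We will build polynomials $B_1,B_2$ with coefficients in $\{-1,0,1\}$ such that the signs of $B_e$ follow $\chi_e$, the support of $B_1$ lies to the left of that of $B_2$, and
\begin{equation}\label{eq:goal}
(1-w^{s_1})B_1+(1-w^{s_2})B_2\equiv_k0.
\end{equation}

\textit{Step 1: Short periodic pieces.}
Put $a_1(w)=\sum_{u<s_2}w^u$ and $a_2(w)=\sum_{u<s_1}w^u$, so that $(1-w^{s_1})a_1=(1-w^{s_2})a_2$. Admissibility gives $|a_e(\bar\zeta_e)|\ge1$. Indeed, this is clear if $s_e=1$, and otherwise $\bar\zeta_e^{\,s_{3-e}}$ is a nontrivial $s_e$-th root of unity, which is no closer to $1$ than $\bar\zeta_e$. Define
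\[
c_{ee'}=\theta_{e'}\,a_e(\bar\zeta_{e'})/a_{e'}(\bar\zeta_{e'}).
\]
Then $c_{ee}=\theta_e$, $c_{12}=0$ and $|c_{21}|\le X$.

Let $H=X^{10}$ and $R=4HXs_1s_2$. For $i\in\Z$, let $\widetilde W_e(i)$ be a Gaussian integer within distance $1$ of $H\theta_e\zeta_e^i/a_e(\bar\zeta_e)$, and put $W_e=\sum_{0\le i<R}\widetilde W_e(i)w^i$. The convolution $(a_e*\widetilde W_{e'})(i)=\sum_ua_e[u]\widetilde W_{e'}(i-u)$ is within $X$ of $Hc_{ee'}\zeta_{e'}^i$. Moreover,
\[
a_eW_{e'}=\sum_{0\le i<R}(a_e*\widetilde W_{e'})(i)\,w^i+\sum_b\beta_bw^b,
\]
where the last sum has at most $2X$ terms, with $b<R+X$, $\beta_b\in\Z[\ii]$ and $|\beta_b|\le2XH$. Multiply by $H$, and replace each $Hw^b$ in the last sum using Lemma~\ref{lem:spread}. This gives $U_{ee'}\in\Z[\ii][w]$ of degree less than $R$ with
\begin{equation}\label{eq:U}
U_{ee'}\equiv_kHa_eW_{e'},\qquad\big|U_{ee'}[i]-H^2c_{ee'}\zeta_{e'}^i\big|\le5X^3H\quad(0\le i<R).
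\end{equation}

\textit{Step 2: Integers with the right signs.}
For $j\in I_e$ and $0\le i<R$, define the integer
\[
g_{ji}=\im\big(G_1[j]\,U_{e1}[i]+X^4G_2[j]\,U_{e2}[i]\big).
\]
By \eqref{eq:U}, $g_{ji}/H^2$ is within $10/X^2$ of
\begin{equation}\label{eq:main}
\im\big(c_{e1}G_1[j]\zeta_1^i\big)+X^4\im\big(c_{e2}G_2[j]\zeta_2^i\big).
\end{equation}
By the second property of a seed, $\im(\theta_eG_e[j]\zeta_e^i)$ has the sign of $\chi_e(i+j)$ and modulus at least $1/(2X)$. If $e=1$, the second term of \eqref{eq:main} vanishes. If $e=2$, the second term has modulus at least $X^3/2$ and the first has modulus at most $X^2$. In both cases $g_{ji}$ is nonzero and has the sign of $\chi_e(i+j)$. Also $|g_{ji}|\le X^{26}$.

\textit{Step 3: Coefficients in $\{-1,0,1\}$.}
Let $M=R(N+1)+1$ and
\[
B_e=\sum_{j\in I_e}\ \sum_{0\le i<R}\sgn(g_{ji})\,w^{Mj+i}\sum_{u=1}^{|g_{ji}|}A_u(w^R).
\]
The exponents $Mj+Ra+i$ that occur are distinct, because the sets $A_u$ are disjoint. Each is congruent to $i+j$ modulo $s_1s_2$. So $B_e$ is a nonzero polynomial with coefficients in $\{-1,0,1\}$ whose signs follow $\chi_e$.

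Write $G^{(e)}$ for the part of a polynomial $G$ supported on $I_e$. Since $A_u\equiv_kA_1$, \eqref{eq:U} gives
\[
B_e\equiv_kH\,A_1(w^R)\,a_e\cdot\im\big(G_1^{(e)}(w^M)W_1+X^4G_2^{(e)}(w^M)W_2\big),
\]
where $\im$ acts on coefficients. As $(1-w^{s_e})a_e$ does not depend on $e$, the left side of \eqref{eq:goal} is congruent to a multiple of $\im\big(G_1(w^M)W_1+X^4G_2(w^M)W_2\big)\equiv_k0$. This proves \eqref{eq:goal}.

\textit{Step 4: The strings.}
Let $n_1$ and $n_2$ be the largest multiples of $s_1s_2$ not exceeding $Mm_1$ and $Mm$, respectively. Then $B_1$ is supported in $[0,n_1-s_1)$ and $B_2$ in $[n_1,n_2-s_2)$. Put
\[
\mathbf u_e=0^{\lceil s_e/2\rceil}1^{\lfloor s_e/2\rfloor},\qquad\mathbf z=\mathbf u_1^{\,n_1/s_1}\,\mathbf u_2^{\,(n_2-n_1)/s_2}.
\]
In its $e$-th part, $\mathbf z$ has zeros where $\chi_e>0$ and ones where $\chi_e<0$. Therefore
\[
Q_\x=Q_{\mathbf z}+B_1+B_2,\qquad Q_\y=Q_{\mathbf z}+w^{s_1}B_1+w^{s_2}B_2
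\]
define binary strings of length $n_2$. They differ in the first $n_1$ positions, and $Q_\x\equiv_kQ_\y$ by \eqref{eq:goal}. For some strings $\mathbf b$ and $\mathbf c$ they have the form
\[
\x=\mathbf b\,\mathbf u_1\,\mathbf c\,\mathbf u_2,\qquad\y=\mathbf u_1\,\mathbf b\,\mathbf u_2\,\mathbf c.
\]
The shorter of $\mathbf u_1,\mathbf u_2$ is a subsequence of the longer. Hence $\dE(\x,\y)\le s_1+|s_1-s_2|+s_2=2\max\{s_1,s_2\}$.
\end{proof}

\section{Hard strings at every edit distance}\label{sec:lower}

We now construct seeds and prove the lower bound in Theorem~\ref{thm:mult}. Throughout this section, $c\le1/100$ is a sufficiently small positive absolute constant, $m$ exceeds a sufficiently large absolute constant, and
\[
L=\log m,\qquad D=\lfloor m^c\rfloor.
\]
For a block $J=\{a,\dots,b-1\}$, we write $\norm P_J$ for the maximum of $|P|$ on the real interval $[a,b]$. We drop the subscript when $J=\{0,\dots,m-1\}$. The first lemma expresses that different frequencies are nearly orthogonal.

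\begin{lemma}\label{lem:orth}
Let $J$ be a block and let $P$ be a complex polynomial.
\begin{enumerate}
\item If $\deg P\le D$ and $|J|\ge8D^2$, then $\norm P_J^2\le32D^2|J|^{-1}\sum_{j\in J}|P(j)|^2$.
\item If $\deg P\le2D$ and $\eta\ne1$ is a root of unity of order at most $D^2$, then $|\sum_{j\in J}P(j)\eta^j|\le5D^4\norm P_J$.
\item Let $v_j=\sum_\alpha P_\alpha(j)\alpha^j$ for $0\le j<m$, where $\alpha$ runs over the roots of unity of order less than $D$ and $\deg P_\alpha\le D$. Then $\max_\alpha\norm{P_\alpha}\le8D\norm v_2/\sqrt m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Item 1:} By Markov's inequality, $|P|\ge\norm P_J/2$ on an interval of length $|J|/(4D^2)$. That interval contains at least $|J|/(8D^2)$ points of $J$.

\textit{Item 2:} The partial sums of $\eta^j$ have modulus at most $2/|1-\eta|\le D^2/2$. By Markov's inequality, the total variation of $P$ is at most $8D^2\norm P_J$. Now sum by parts.

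\textit{Item 3:} Let $Y$ be the maximum in question. There are at most $D^2$ frequencies. Expand $\norm v_2^2$, and apply Item 1 to the diagonal terms and Item 2 to the others. This gives $\norm v_2^2\ge mY^2/(32D^2)-5D^8Y^2\ge mY^2/(64D^2)$.
\end{proof}

\subsection{Short vectors of the dual lattice}

Let $k\ge1$ satisfy $256k^{12}\le D$. We identify polynomials of degree less than $m$ with their coefficient vectors, and let $\mathcal L=\{G\in\Z^m\colon G\equiv_k0\}$. Define
\[
\beta(a)=\prod_{\ell\mid a}\min\Big\{1,\frac{4\ell^2}{L}\Big\},\qquad\mu_a=\lfloor k\beta(a)\rfloor.
\]
Let $\mathcal V\subseteq\mathbb C^m$ be spanned by the sequences $(j^u\alpha^j)_{0\le j<m}$, where $\alpha$ is a root of unity of order $a<D$ and $0\le u<\mu_a$. Note that $\mu_1=k$.

\begin{proposition}\label{prop:dual}
Every vector $v$ in the dual of $\mathcal L$ with $\norm v_2\le1/m$ belongs to $\mathcal V$.
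\end{proposition}
\begin{proof}
Since $\Z^m/\mathcal L$ is torsion-free, the map $\langle v,\cdot\rangle\colon\mathcal L\to\Z$ extends to $\Z^m$. Thus $v_j=z_j-P(j)$ for some $z\in\Z^m$ and some real polynomial $P$ of degree less than $k$. It suffices to prove that $z\in\mathcal V$.

\textit{Step 1: Only roots of unity occur in $z$.}
Take $F$ from Lemma~\ref{lem:pigeon}, so that $\deg F<D$. Let $\sigma$ be the shift operator, $(\sigma z)_j=z_{j+1}$. Suppose $1\le a\le D$ and $j+a\deg F<m$. Since $F(w^a)\equiv_k0$, the integer $(F(\sigma^a)z)_j$ equals $(F(\sigma^a)v)_j$. The latter has modulus at most $D/m<1$, so both vanish.

The leading coefficient of $F$ is $\pm1$, so $z$ extends to an infinite integer sequence with $F(\sigma)z=0$. For $a\le D$, the sequence $F(\sigma^a)z$ satisfies the same recurrence and its first $\deg F$ terms vanish. Hence it is zero. The minimal polynomial $\mathcal M$ of the sequence $z$ therefore divides $F(w^a)$ for every $a\le D$.

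If $\alpha$ is a root of $\mathcal M$, then $\alpha,\alpha^2,\dots,\alpha^D$ are nonzero roots of $F$, and two of them coincide. So $\mathcal M=\prod_{a<D}\Phi_a^{\nu_a}$ for some $\nu_a\ge0$, with $\deg\mathcal M<D$. Consequently
\[
z_j=\sum_\alpha P_\alpha(j)\alpha^j,
\]
where $\alpha$ runs over the roots of $\mathcal M$, and $P_\alpha$ has degree exactly $\nu_a-1$ if $\alpha$ has order $a$. Put $\nu_a=0$ for $a\ge D$. We must show that $\nu_a\le k\beta(a)$ for all $a$.

\textit{Step 2: Inequalities between the multiplicities.}
Suppose that either $a\ge2$ and $\nu_a\ge1$, or $a=1$ and $\nu_1>k$. Let $\alpha$ have order $a$, and let $\gamma_\alpha$ be the leading coefficient of $P_\alpha$. Subtracting $P$ from $z$ does not affect $\gamma_\alpha$. By Item 3 of Lemma~\ref{lem:orth}, the polynomials in the expansion of $v$ are bounded by $1/m$ on $[0,m]$. Chebyshev's bound on leading coefficients then gives $|\gamma_\alpha|\le(4/m)^{\nu_a}$.

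Apply the operator $\mathcal M(\sigma)/(\sigma-\alpha)$ to $z$ and evaluate at $j=0$. The result is
\[
y_\alpha=\gamma_\alpha\,(\nu_a-1)!\,\alpha^{\nu_a-1}\,\Phi_a'(\alpha)^{\nu_a}\prod_{b\ne a}\Phi_b(\alpha)^{\nu_b}\ne0.
\]
On the other hand, $y_\alpha$ is the value at $\alpha$ of an integer polynomial that depends only on $z$. So the product of $y_\alpha$ over all $\alpha$ of order $a$ is a nonzero integer. The product of the $|\Phi_a'(\alpha)|$ is at most $a^{\varphi(a)}$, because $\Phi_a'(\alpha)$ divides $a$ in $\Z[\alpha]$. Therefore
\[
1\le(4D^2/m)^{\nu_a\varphi(a)}\prod_{b\ne a}|\Res(\Phi_a,\Phi_b)|^{\nu_b}.
\]
Put $t_a=\varphi(a)\nu_a$. Take logarithms, and use $4D^2\le\sqrt m$, equation \eqref{eq:res} and $\varphi(a\ell^u)\ge\varphi(a)\varphi(\ell^u)$. We obtain
\begin{equation}\label{eq:system}
\frac L2\,t_a\le\sum_{\ell^u\mid a}t_{a/\ell^u}\log\ell+\sum_{\ell^u<D}t_{a\ell^u}\frac{\log\ell}{\varphi(\ell^u)},
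\end{equation}
where both sums run over prime powers with $u\ge1$.

\textit{Step 3: A maximum principle.}
Let $\lambda=\max_at_a/\beta(a)$, and suppose that $\lambda>k$. Then \eqref{eq:system} holds at an index $a$ that attains the maximum.

We have $\beta(a/\ell^u)=\beta(a)$ unless $\ell^u$ is the full power of $\ell$ in $a$. In that case $\beta(a/\ell^u)\le\beta(a)(1+L/(4\ell^2))$. Since $\sum_\ell\ell^{-2}\log\ell<1$, the first sum in \eqref{eq:system} is at most $\lambda\beta(a)(\log a+L/4)$. Also $\beta(a\ell^u)\le\beta(a)$, so by Mertens' estimate the second sum is at most $\lambda\beta(a)\cdot O(\log D)$. Dividing by $t_a=\lambda\beta(a)$ gives
\[
L/2\le L/4+O(cL),
\]
which is false for small $c$. Hence $\nu_a\le t_a\le k\beta(a)$ for all $a$.
\end{proof}

\begin{corollary}\label{cor:round}
If $\xi\in\mathbb C^m$ is orthogonal to $\mathcal V$, there is $G\in\Z[\ii]^m$ with $G\equiv_k0$ and $\norm{G-\xi}_2\le8m^3$.
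\end{corollary}
\begin{proof}
The space $\mathcal V$ is closed under conjugation, so we can treat the real and imaginary parts of $\xi$ separately. Let $\xi$ be real. It lies in the span of $\mathcal L$, because $\mu_1=k$. Take $v$ from Theorem~\ref{thm:hastad}. If $\norm v_2\le1/m$, then $\langle v,\xi\rangle=0$ by Proposition~\ref{prop:dual}, and so $\xi\in\mathcal L$. Otherwise $\dist(\xi,\mathcal L)\le m(6m^2+1)/2\le4m^3$.
\end{proof}

\subsection{Constructing the seed}

\begin{lemma}\label{lem:seed}
Let $256k^{12}\le D$, $1\le s<D$ and $\zeta=\exp(2\pi\ii/s)$. Partition $\{0,\dots,m-1\}$ into two blocks $I$ and $J$, in either order. Suppose that
\[
|J|\ge m/D\qquad\text{and}\qquad\Gamma\coloneqq\mathcal T_{\mu_s}(1+2|I|/|J|)\le m^{1/4}.
\]
Then there is $G\in\Z[\ii][w]$ of degree less than $m$ with $G\equiv_k0$, $\hgt G\le m^5$, and $|G[j]-m^4\zeta^j|\le m^4/(2s)$ for all $j\in I$.
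\end{lemma}
\begin{proof}
Since $|J|\ge\mu_s$, there is a unique real polynomial $\Psi$ of degree less than $\mu_s$ such that
\[
\sum_{j\in J}\Psi(j)P(j)=-\sum_{j\in I}P(j)\qquad\text{whenever }\deg P<\mu_s.
\]
(If $\mu_s=0$, then $\Psi=0$.) Taking $P=\Psi$ gives $\sum_{j\in J}\Psi(j)^2\le m\Gamma\norm\Psi_J$. By Item 1 of Lemma~\ref{lem:orth}, $\norm\Psi_J\le32D^3\Gamma$.

Define $\xi^0_j=\zeta^j$ on $I$ and $\xi^0_j=\Psi(j)\zeta^j$ on $J$. Consider any $v\in\mathcal V$, say $v_j=\sum_\alpha P_\alpha(j)\alpha^j$. By the choice of $\Psi$, the term $\alpha=\zeta$ contributes nothing to the Hermitian inner product $\langle\xi^0,v\rangle$. For the other terms apply Item 2 of Lemma~\ref{lem:orth} on $I$ and on $J$, and then Item 3. This gives
\[
|\langle\xi^0,v\rangle|\le D^2\cdot5D^4(1+32D^3\Gamma)\cdot\frac{8D\norm v_2}{\sqrt m}\le m^{-1/8}\norm v_2.
\]
So the orthogonal projection of $\xi^0$ onto $\mathcal V$ has norm at most $m^{-1/8}$. Subtract this projection from $\xi^0$, multiply by $m^4$, and apply Corollary~\ref{cor:round}. We get $G\equiv_k0$ with
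\[
\norm{G-m^4\xi^0}_2\le m^{31/8}+8m^3\le m^4/(2D).
\]
Both required bounds follow.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mult}]
Let $m=\lfloor n^{1/C_2}\rfloor$ and
\[
k=\left\lfloor d^{-C_3}L^{r+1}/(\log L)^\iota\right\rfloor,
\]
where $C_2$ and $C_3\ge10$ are large absolute constants. Replacing $L$ by $\log n$ costs only a factor $d^{O(1)}$. If $k<d$, the claimed bound therefore follows from $K(n,d)\ge1$. So assume $k\ge d$. We prove that $K(n,d)\ge k$.

Put $\eps=c/20$. Since $(\eps L)^r/r!\le m^\eps$, we have $L^r\le d^{O(1)}m^\eps$. For large $C_3$ this gives $k\le Lm^\eps$, and hence $d<256k^{12}\le D$. Moreover, if $s\le d/2$ and $\omega(s)=r$, then $\beta(s)\le4^rs^2/L^r\le d^4/L^r$. Thus
\begin{equation}\label{eq:mu}
\mu_s\le d^{-6}L/(\log L)^\iota.
\end{equation}
Let $\ell_1<\ell_2<\cdots$ be the primes, and put $s_2=\ell_1\cdots\ell_r\le d/2$. We will choose $s_1$ and $m_1$, and obtain $G_e$ from Lemma~\ref{lem:seed} with $s=s_e$, $I=I_e$ and $J=I_{3-e}$.

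\textit{Case 1: $\iota=0$.}
Let $s_1=\ell_1\cdots\ell_{r-1}\ell_{r+1}$. Any integer other than $s_2$ with $r$ distinct prime factors is at least $\min\{s_1,2s_2\}$, which equals $s_1$ by Bertrand's postulate. So $s_1\le d/2$. The pair $(s_1,s_2)$ is admissible. Take $m_1=\lfloor m/2\rfloor$. In both applications of Lemma~\ref{lem:seed}, \eqref{eq:mu} gives $\Gamma\le10^{\mu_{s_e}}\le m^{1/4}$.

\textit{Case 2: $\iota=1$.}
Let $s_1=1$ and $m_1=\lfloor m/k^2\rfloor\ge m/D$. For $G_1$ we have $\Gamma\le\mathcal T_k(1+4/k^2)\le\exp(3)$. For $G_2$ we have $1+2|I_2|/|I_1|\le4k^2$, so $\Gamma\le(8k^2)^{\mu_{s_2}}$. Since $\log(8k^2)\le5d\log L$, \eqref{eq:mu} again gives $\Gamma\le m^{1/4}$.

In both cases $G_1$, $G_2$ and the polynomial $F$ of Lemma~\ref{lem:pigeon} form a seed of order $k$ and size $X=m^5$. Lemma~\ref{lem:pigeon} also supplies $X^{26}$ disjoint congruent sets with $N=m^{O(1)}$. Proposition~\ref{prop:assembly} now gives distinct strings within edit distance $d$ with $Q_\x\equiv_kQ_\y$. Their length is $m^{O(1)}$, which is at most $n$ for large $C_2$. Pad both with zeros to length $n$.
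\end{proof}

\section{Explicit hard strings at edit distance 4}\label{sec:explicit}

To prove Theorem~\ref{thm:explicit}, we construct both inputs of Proposition~\ref{prop:assembly} efficiently. In this section $L$ is a large integer, and
\[
k=\lfloor L^{3/2}/\log^2L\rfloor,\qquad\lambda=\lceil\sqrt L\,\rceil.
\]
We start with the disjoint sets, which come from concatenating a small solution with a Reed--Solomon code.

\begin{lemma}\label{lem:rs}
For $h=e^{O(L)}$, we can find in time $e^{O(L)}$ a family of $h$ pairwise disjoint nonempty sets of nonnegative integers at most $e^{O(L)}$ that are all congruent modulo $(1-w)^k$.
\end{lemma}
\begin{proof}
Let $k_0=\lfloor\sqrt{L/\log L}\rfloor$, and let $\ell\in[L,2L]$ be prime. In time $e^{O(L)}$, Lemma~\ref{lem:pigeon} finds disjoint nonempty sets $A_b\subseteq\{0,\dots,N_0-1\}$, indexed by $b\in\mathbb F_\ell$, with $N_0=L^{O(1)}$ and $A_b\equiv_{k_0}A_0$.

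Put $\kappa=\lceil k/k_0\rceil$ and $u=\kappa+\lceil\log h/\log L\rceil=O(L/\log L)$. Take a Reed--Solomon code of length $u$ and dimension $\kappa$ over $\mathbb F_\ell$. It has at least $h$ cosets. To a coset $\mathcal C$ associate the polynomial
\[
\sum_{b\in\mathcal C}\ \prod_{i=0}^{u-1}A_{b_i}\big(w^{N_0^i}\big).
\]
These polynomials have coefficients in $\{0,1\}$, disjoint supports, and degree less than $N_0^u=e^{O(L)}$.

Write $A_{b_i}=A_0+(A_{b_i}-A_0)$ and expand the product. A term with at least $\kappa$ differences is divisible by $(1-w)^k$. Any other term depends on fewer than $\kappa$ coordinates of $b$. Those coordinates are uniformly distributed on every coset, so the sum of that term does not depend on $\mathcal C$.
\end{proof}

The following product replaces the lattice argument. Its exponents form a small-bias set, chosen at random as in \cite{AR94} and then derandomized.

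\begin{lemma}\label{lem:product}
In time $e^{O(L)}$ we can find an integer $1\le t=O(L/\log L)$ and a nonzero polynomial $B$ with nonnegative integer coefficients such that $(1+w)^k$ divides $B$, and $(1-w)^tB$ has degree and $\ell_1$-norm at most $e^{O(L)}$.
\end{lemma}
\begin{proof}
We first find odd positive integers $a_1,\dots,a_k<2A$, where $A=k2^\lambda$, such that
\begin{equation}\label{eq:bias}
\Big|\sum_iz^{a_i}\Big|=O(\sqrt{k\lambda})\qquad\text{whenever }|z|=1\text{ and }|1-z^2|\ge2^{-\lambda}.
\end{equation}
Choose them independently and uniformly. For such $z$ we have $|\mathbb Ez^{a_i}|\le2/k$. Let $g(z)=\sum_i(z^{a_i}-\mathbb Ez^{a_i})$ and $\eta=\sqrt{\lambda/k}$. Sum the four quantities $\exp(\pm\eta\re g(z))$ and $\exp(\pm\eta\im g(z))$ over all $(kA)$-th roots of unity $z$. By Hoeffding's lemma, this sum has expectation $e^{O(\lambda)}$.

The method of conditional expectations finds, in time $\mathrm{poly}(A)$, a choice for which the sum is $e^{O(\lambda)}$. Here each conditional expectation is a sum of products, and relative accuracy $1/k$ per step is enough. For this choice $|g|=O(\sqrt{k\lambda})$ at the $(kA)$-th roots of unity. Since $|g'|\le4kA$, the bound extends to the whole circle. This proves \eqref{eq:bias}.

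Let $J=\lceil\lambda\log k\rceil$, $t_j=\lceil2k/(j\lambda)\rceil$ and $t=\sum_{j=1}^Jt_j=O(L/\log L)$. Define $B$ by
\[
(1-w)^tB=\prod_{i=1}^k(1+w^{a_i})\prod_{j=1}^J(1-w^{2j})^{t_j}.
\]
Only the norm bound needs proof. As the degree is $e^{O(L)}$, it suffices to bound the product on the unit circle.

Put $\rho=e^{-1/\lambda}$. For $|z|=1$ we have $|1+\rho z|^2\ge\rho|1+z|^2$. Expanding $\log(1+\rho z^{a_i})$ in a power series therefore gives
\[
\sum_i\log|1+z^{a_i}|\le\frac k{2\lambda}+\sum_{j\ge1}\frac{\rho^j}j\Big|\sum_iz^{ja_i}\Big|.
\]
The terms with $j>J$ contribute at most $1$. For $j\le J$, add $t_j\log|1-z^{2j}|$ to the $j$-th term. If $|1-z^{2j}|<2^{-\lambda}$, the total is at most $k/j-t_j\lambda\log2<0$. Otherwise it is at most $O(\sqrt{k\lambda}/j)+t_j$, by \eqref{eq:bias}. So the logarithm of the modulus of the product is at most $O(k/\lambda+\sqrt{k\lambda}\log L+t)=O(L)$.
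\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We build a seed of order $k$ and size $e^{O(L)}$ for $(s_1,s_2)=(1,2)$. Let $u=\lceil\sqrt{2k}\,\rceil+1$, and take the product
\[
F=\prod_{0\le i<j<u}(1-w^{j-i}),
\]
which is familiar from the Erd\H os--Szekeres problem \cite{Atk61}. Then $F(0)=1$, $F\equiv_k0$ and $\Delta\coloneqq\deg F=L^{O(1)}$. Up to a signed monomial, $F$ is a Vandermonde determinant, so $\norm F_1\le u!=e^{O(L)}$.

Take $t$ and $B$ from Lemma~\ref{lem:product}. Let $Y=e^{O(L)}$ be an integer, at least $5$, that bounds the degrees and $\ell_1$-norms of $F$ and $(1-w)^tB$. Set
\[
\delta=Y^4,\qquad m_1=2t\delta,\qquad m=m_1(\Delta+1).
\]
The polynomial $G_1=(1+w+\dots+w^{m_1-1})F(w^{m_1})$ has all coefficients on $I_1$ equal to $1$. So it meets the requirements with $H_1=1$.

It remains to construct $G_2$. Lagrange interpolation at the nodes $0,\delta,\dots,(t-1)\delta$ gives rational numbers $\gamma_i$ with
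\[
\psi\coloneqq\sum_{j<m}w^j-\sum_{i<t}\gamma_iw^{i\delta}\equiv_t0,\qquad|\gamma_i|\le m(m/\delta)^t=e^{O(L)}.
\]
Round each coefficient of the polynomial $8Y\psi/(B(1)(1-w)^t)$ to a nearest integer, and multiply the result by $(1-w)^tB$. We obtain an integer polynomial $G$ of degree less than $m+Y$ with
\[
G(-w)\equiv_k0,\qquad\hgt\big(G-8Y\psi B/B(1)\big)\le Y/2.
\]
The coefficients of $B/B(1)$ form a probability distribution on $\{0,\dots,Y\}$. It follows that $\hgt G=e^{O(L)}$, that $|G[j]-8Y|\le Y/2$ for $j\in I_2$, and that $|G[j]|\le9Y$ for $j\ge m$.

Let $H=9Y^2$, so that $m\ge4H\Delta$. In $H\,G(-w)$, replace each $Hw^b$ with $b\ge m$ using Lemma~\ref{lem:spread} with $R=m$. This changes each coefficient below $m$ by at most $Y\cdot9Y\cdot Y=HY$. The result $G_2\equiv_k0$ has degree less than $m$, and
\[
|G_2[j]-8HY(-1)^j|\le\tfrac32HY\qquad(j\in I_2).
\]
So it meets the requirements with $H_2=8HY$.

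By Lemma~\ref{lem:rs} and Proposition~\ref{prop:assembly}, in time $e^{O(L)}$ we get distinct strings of length $e^{O(L)}$ within edit distance $4$ with $Q_\x\equiv_kQ_\y$. Take $L=\lfloor c'\log n\rfloor$, with $c'>0$ small enough that this length is at most $n^{1/4}$. Lemma~\ref{lem:pad} then gives the lower bound $n^{\Omega(k)}=\exp(\Omega(\log^{5/2}n/(\log\log n)^2))$.
\end{proof}

\section{Conclusions and Open Problems}

We have determined the mean-based complexity of distinguishing strings at every fixed edit distance $d\ge4$, up to a constant factor in the exponent. Two questions remain.

The first is whether strings that attain Theorem~\ref{thm:four} can be constructed in polynomial time. By Proposition~\ref{prop:gsz}, they would give efficiently constructible PTE solutions of degree $k$ in distinct integers of magnitude $\exp(O(\sqrt{k\log k}))$. The second is the correct polynomial dependence on $d$ in Theorem~\ref{thm:all}. In particular, we do not know the smallest edit distance at which $\exp(\Omega(n^{1/3}))$ traces become necessary.

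\appendix
\section{From multiplicities to mean traces}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
The generating polynomial of $\bE(\x)$ is $qQ_\x(p+qz)$ \cite{DOS19,NP17}. Put $f=Q_\x-Q_\y$. By the Cauchy--Schwarz inequality and Parseval's identity, the distance to be bounded is at most
\[
\sqrt n\max_{|w-p|=q}|w^{n-m}f(w)|.
\]
On this circle, $|w|^2=1-(p/q)|1-w|^2$.

\textit{Case 1: $|1-w|\le n^{-1/3}$.} We have $|f^{(k)}|\le m^{k+1}$ on the unit disk. Taylor's formula at $1$ gives $|f(w)|\le m^{k+1}|1-w|^k\le n^{1/4-k/12}$.

\textit{Case 2: $|1-w|>n^{-1/3}$.} Here $|w|^{n-m}\le\exp(-pn^{1/3}/(4q))$. Since $k<m\le n^{1/4}$, this is at most $n^{-k/12}$ for $n\ge n_0(p)$. Also $|f(w)|\le n^{1/4}$.

In both cases $|w^{n-m}f(w)|\le n^{1/4-k/12}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:all}]
Let $m=\lfloor n^{1/4}\rfloor$. For large $n$, Theorem~\ref{thm:mult} gives $K(m,d)\ge K(m,4)\ge18$. So for $n\ge n_0(p)$, Lemma~\ref{lem:pad} and Proposition~\ref{prop:gsz} yield
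\[
\tfrac1{24}K(m,d)\log n\le\log T(n,d)\le3K(n,d)\log n.
\]
Apply Theorem~\ref{thm:mult} on both sides. Replacing $\log m$ by $\log n$ costs a factor $d^{O(1)}$. This proves Theorem~\ref{thm:all}. Theorem~\ref{thm:four} is the case $d=4$, where $r=\iota=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Chebyshev's estimates for the primes give $r=\Theta(\log d/\log\log d)$. So $\log d=O(r\log\log n)$ for $d\le n$, and the upper bound follows from Theorem~\ref{thm:all}. The same theorem gives
\[
\log\log T(n,d)\ge r\log\log n-O(\log d).
\]
We also have $\log\log T(n,d)=\Omega(\log d)$. This is clear for bounded $d$. For large $d$, Lemma~\ref{lem:pigeon} with $h=2$ gives distinct strings of length at most $d^{1/4}$ with $Q_\x\equiv_kQ_\y$ and $k=\Omega(d^{1/48})$. They are within edit distance $d$, and Lemma~\ref{lem:pad} applies to them. A suitable weighted average of the two lower bounds gives $\log\log T(n,d)=\Omega(r\log\log n)$.

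Finally, $\log d\cdot\log\log n/\log\log d$ is $\Theta(\log d)$ when $\log d\ge\sqrt{\log n}$, and is $o(\log n)$ otherwise. So it is $\Omega(\log n)$ exactly when $d=n^{\Omega(1)}$.
\end{proof}

\end{document}
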